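\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cT{\mathcal T}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[A short proof of asymptotic normality]
{A short proof of asymptotic normality of additive functionals in
conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Janson's central limit theorem for additive
functionals of conditioned Galton--Watson trees, including the asymptotics of
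the mean and variance. The assumptions are the original ones; in particular,
the offspring distribution needs only a finite variance. The proof rests on
one equation for a generating function. Its first two derivatives bound the
moments when the toll function has mean zero, and Lagrange inversion gives the
limit law when the toll function has finite support. The general case is a sum
of these two.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By a \emph{tree} we mean a finite rooted ordered tree, and $|T|$ is the number
of nodes of $T$. A node $v$ and its descendants form the \emph{fringe subtree}
$T_v$. A real-valued function $f$ of trees, called a \emph{toll function},
defines the \emph{additive functional}
\begin{equation}\label{F}
 F(T):=\sum_{v\in T}f(T_v).
\end{equation}
Thus $F(T)-f(T)$ is the sum of $F$ over the branches at the root of $T$. For
instance, if $f$ is the indicator of a tree $T'$, then $F$ counts the fringe
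subtrees equal to $T'$. We say that $f$ has \emph{finite support} if it
vanishes on all sufficiently large trees.

Fix a random variable $\xi$ with values in $\{0,1,2,\dots\}$ such that
\begin{equation}\label{xi}
 \E\xi=1,\qquad 0<\sigma^2:=\Var\xi<\infty .
\end{equation}
Let $\cT$ be the \emph{Galton--Watson tree} in which the nodes have
independent numbers of children, each distributed as $\xi$; it is a.s.\
finite. Let $\cT_n$ be $\cT$ conditioned on $|\cT|=n$, for those $n$ for which
this event has positive probability.

Aldous \cite{Aldous} showed that a uniformly chosen fringe subtree of $\cT_n$
converges in distribution to $\cT$. Janson \cite[Theorem 1.5]{Janson} found
the fluctuations of $F(\cT_n)$, and our purpose is to give a short proof of
his result.

\begin{theorem}[Janson]\label{T1}
Assume \eqref{xi}. Let $f$ be a toll function with $\E|f(\cT)|<\infty$, and
put $\mu:=\E f(\cT)$.
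\begin{enumerate}
\item[(i)] If\/ $\E f(\cT_n)\to0$, then $\E F(\cT_n)=n\mu+o(\sqrt n)$.
\item[(ii)] If
\begin{equation}\label{cond}
 \E f(\cT_n)^2\to0
 \qquad\text{and}\qquad
 \sum_n\frac{\sqrt{\E f(\cT_n)^2}}{n}<\infty,
\end{equation}
then the expectations in
\begin{equation}\label{gam}
 \gamma^2:=2\E\Bigl(f(\cT)\bigl(F(\cT)-|\cT|\mu\bigr)\Bigr)
 -\Var f(\cT)-\mu^2/\sigma^2
\end{equation}
converge absolutely, $\Var F(\cT_n)=n\gamma^2+o(n)$, and
\begin{equation}\label{X}
 X_n:=\frac{F(\cT_n)-n\mu}{\sqrt n}\dto N(0,\gamma^2).
\end{equation}
\end{enumerate}
\end{theorem}

Here $N(0,0)$ is the point mass at $0$. Applied to linear combinations of
indicators, the theorem also gives joint asymptotic normality of the fringe
subtree counts.

The case of the number of leaves goes back to Kolchin \cite{Kolchin}. Wagner
\cite{Wagner12,Wagner15} used generating functions and singularity analysis
for bounded toll functions whose average size decays exponentially. Berzunza
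Ojeda, Holmgren and Janson \cite{BHJ} found another route to the subtree
counts, through high factorial moments in trees with given degrees. Further
classes of toll functions are treated by Ralaivaosaona, \v{S}ileikis and
Wagner \cite{RSW} and by Rakotoniaina and Ralaivaosaona \cite{RR}, who build
on the variance estimates in \cite{Janson}. We know of no earlier proof of the
full Theorem~\ref{T1} other than the original one.

That proof approximates $f$ by toll functions with finite support. For these
it uses the central limit theorem for $m$-dependent variables and a
conditioning argument. The longest part is the variance bound for the error.
It requires the covariances between the contributions from subtrees of any two
sizes, cancellations between products of local probabilities, and a summation
over six ranges of the two sizes.

We keep the approximation, but adjust the toll of the one-node tree so that
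the error has mean zero on $\cT$. The contribution of all pairs of disjoint
subtrees to the second moment then needs no separate analysis. It is a
convolution involving the first moment twice, so the estimate for the first
moment controls it; see \eqref{MQ}. For finite support, we write the moment
generating function as a single integral of $n$th powers and evaluate it by
dominated convergence. This gives the mean, the variance and the limit law
together. The only tools quoted are Lagrange inversion and the continuity
theorem for moment generating functions. Periodic offspring distributions are
included throughout.

\begin{remark}\label{Rcredit}
Several ingredients are due to others. Separating the toll at the root in a
generating function, as in \eqref{Y}, is Wagner's starting point
\cite{Wagner12,Wagner15}. Moment recursions such as \eqref{MQ} are used, with
singularity analysis and for tolls depending only on the size, by Fill and
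Kapur \cite{FK} and Fill and Janson \cite{FJ}. From \cite{Janson} we take the
plan of truncation, the seminorm \eqref{norm}, the estimates for $U_n$ in
Lemma~\ref{LU}, and the device of bounding a maximum of second moments in
terms of itself (Case 1 in the proof of Theorem 6.7 there). The identity
$M=UN$ below is equivalent to \cite[Lemma 5.1]{Janson}. Section~\ref{Snormal}
combines two classical ideas: conditioning by Fourier inversion
\cite{Bartlett} and approximation by large powers \cite{Hwang}.
\end{remark}

Section~\ref{Sprel} sets up the generating functions. Toll functions with mean
zero are treated in Sections \ref{Sexp} and \ref{Svar}, and those with finite
support in Section~\ref{Snormal}. The two cases are combined in
Section~\ref{Sfinal}.

\subsection{Some notation}
Put $p_k:=\PP(\xi=k)$, $\Phi(x):=\sum_kp_kx^k$ and $\pi_n:=\PP(|\cT|=n)$. Note
that $\pi_1=p_0>0$. We write $\|X\|_2:=(\E X^2)^{1/2}$ and
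\begin{equation}\label{norm}
 \mu_k:=\E f(\cT_k),\qquad a_k:=\|f(\cT_k)\|_2,\qquad
 \|f\|:=\sup_ka_k+\sum_k\frac{a_k}{k}.
\end{equation}
Moments involving $\cT_k$ are taken to be $0$ when $\pi_k=0$. We have
$|\mu_k|\le a_k$ and $\|f(\cT)\|_2\le\|f\|$.

All series in $z$ are formal, and $A_n:=[z^n]A(z)$. If $A_0=0$, we let
\begin{equation}\label{star}
 \|A\|_*:=\sup_nn|A_n|+\sum_n|A_n|.
\end{equation}
The letters $C$ and $c$ stand for positive constants that may change from line
to line. They depend only on the law of $\xi$, except in
Section~\ref{Snormal}, where they may depend also on $f$.

\section{Preliminaries}\label{Sprel}

\subsection{}
Let $h:=\gcd\{k:p_k>0\}$. The outdegrees in $\cT$ add up to $|\cT|-1$, so
$\pi_n=0$ unless $n\equiv1\pmod h$. The characteristic function
$\varphi(s):=e^{-\ii s}\Phi(e^{\ii s})$ of $\xi-1$ satisfies
\begin{equation}\label{phi}
 \varphi(s)=1-\tfrac12\sigma^2s^2+o(s^2)\quad(s\to0),
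 \qquad
 |\varphi(s)|\le e^{-cs^2}\quad(|s|\le\pi/h).
\end{equation}
The bound follows from the expansion and compactness, since $|\varphi(s)|<1$
for $0<|s|\le\pi/h$. The sum $S_n$ of $n$ independent copies of $\xi$ lies in
$h\mathbb Z$, and
\begin{equation}\label{fourier}
 \PP(S_n=j)=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}
 e^{\ii(n-j)s}\varphi(s)^n\dd s,\qquad j\in h\mathbb Z.
\end{equation}

\subsection{}
For any toll function $f$ and real $t$, define
\begin{align*}
 Y(z,t)&:=\E\Bigl(z^{|\cT|}e^{tF(\cT)}\Bigr),\\
 R(z,t)&:=\E\Bigl(z^{|\cT|}\bigl(e^{tF(\cT)}-e^{t(F(\cT)-f(\cT))}\bigr)\Bigr).
\end{align*}
Each coefficient is a finite sum, and hence smooth in $t$. Given the degree of
the root, the branches of $\cT$ are independent copies of $\cT$. Therefore
\begin{equation}\label{Y}
 Y=z\Phi(Y)+R.
\end{equation}
In particular, $y(z):=Y(z,0)=\sum_n\pi_nz^n$ satisfies $y=z\Phi(y)$.

Let $M$ and $Q$ be the first and second $t$-derivatives of $Y$ at $t=0$, and
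let $N$ and $V$ be those of $R$. Their coefficients are
\begin{align*}
 M_n&=\pi_n\E F(\cT_n), & Q_n&=\pi_n\E F(\cT_n)^2,\\
 N_n&=\pi_n\mu_n, &
 V_n&=\pi_n\E\bigl(2f(\cT_n)F(\cT_n)-f(\cT_n)^2\bigr).
\end{align*}
Differentiating \eqref{Y} gives $M=z\Phi'(y)M+N$ and
$Q=z\Phi'(y)Q+z\Phi''(y)M^2+V$. Thus
\begin{equation}\label{MQ}
 M=UN,\qquad Q=UV+WM^2,
\end{equation}
where the series $U:=1/(1-z\Phi'(y))$ and $W:=z\Phi''(y)U$ do not depend on
$f$.

\subsection{}
We use two forms of Lagrange inversion; see
\cite[Theorems 2.1.1 and 2.4.2]{Gessel}. First, if $H(x)$ is a power series
with coefficients in $z\mathbb C[[z]]$, then the unique solution
$Y\in z\mathbb C[[z]]$ of $Y=H(Y)$ is
\begin{equation}\label{lag1}
 Y=\sum_{m\ge1}\frac1m[x^{m-1}]H(x)^m .
\end{equation}
Second, for every power series $\psi$,
\begin{equation}\label{lag2}
 [z^n]\frac{\psi(y)}{1-z\Phi'(y)}=[x^n]\psi(x)\Phi(x)^n .
\end{equation}

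With $H=z\Phi$, \eqref{lag1} is the well-known formula
$n\pi_n=\PP(S_n=n-1)$. Substituting $s=x/\sqrt n$ in \eqref{fourier}, and
using \eqref{phi} and dominated convergence, we obtain the equally well-known
\begin{equation}\label{pin}
 \pi_n\sim\frac{h}{\sigma\sqrt{2\pi}}\,n^{-3/2},\qquad n\equiv1\pmod h.
\end{equation}
Hence $cn^{-3/2}\le\pi_n\le Cn^{-3/2}$ whenever $\pi_n>0$.

\begin{lemma}\label{LU}
For all $n\ge0$,
\[
 0\le U_n,W_n\le C(n+1)^{-1/2},\qquad |U_{n+h}-U_n|\le C(n+1)^{-3/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{lag2}, $U_n=\PP(S_n=n)$ and $W_{n+1}=[x^n]\Phi''(x)\Phi(x)^n$. The
coefficients of $\Phi''$ are nonnegative and add up to $\sigma^2$, while
$\max_j\PP(S_n=j)\le C(n+1)^{-1/2}$ by \eqref{phi} and \eqref{fourier}. This
proves the first claim. If $h\nmid n$, then $U_{n+h}=U_n=0$. Otherwise,
\eqref{fourier} and $|\varphi(s)^h-1|\le Cs^2$ give
\[
 |U_{n+h}-U_n|\le C\int_{-\pi/h}^{\pi/h}s^2e^{-cns^2}\dd s
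 \le C(n+1)^{-3/2}.\qedhere
\]
\end{proof}

\section{Expectations}\label{Sexp}

\begin{lemma}\label{Lmean}
If\/ $\E|f(\cT)|<\infty$ and $\E f(\cT)=0$, then
\begin{equation}\label{mean}
 |\E F(\cT_n)|\le C\sqrt n\,\sup_k|\mu_k|
 \qquad\text{and}\qquad
 \|M\|_*\le C\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $U_j:=0$ for $j<0$. Since $\sum_kN_k=\E f(\cT)=0$, we may write $M=UN$ as
\[
 M_n=\sum_{k\ge1}N_k\,(U_{n-k}-U_{n-1}),\qquad n\ge1.
\]
Only $k\equiv1\pmod h$ contribute. For such $k$, Lemma~\ref{LU} gives
$|U_{n-k}-U_{n-1}|\le Cd_{n,k}$, where
\[
 d_{n,k}:=
 \begin{cases}
  kn^{-3/2}, & k\le n/2,\\
  (n-k+1)^{-1/2}, & n/2<k\le n,\\
  n^{-1/2}, & k>n.
 \end{cases}
\]
(In the first case we telescope; in the others we bound the two terms
separately.) Summing over the three ranges, we find
\begin{gather*}
 \sum_k\frac{d_{n,k}}{k^{3/2}}
 \le Cn^{-3/2}\sum_{j\le n}j^{-1/2}+n^{-1/2}\sum_{k>n}k^{-3/2}\le\frac Cn,\\
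 \sum_nd_{n,k}
 \le k\sum_{n\ge2k}n^{-3/2}+2\sum_{j\le k}j^{-1/2}\le C\sqrt k .
\end{gather*}
As $|N_k|\le Ck^{-3/2}|\mu_k|$, it follows that
\[
 n|M_n|\le C\sup_k|\mu_k|
 \qquad\text{and}\qquad
 \sum_n|M_n|\le C\sum_k\frac{|\mu_k|}k .
\]
These yield \eqref{mean}, because $\E F(\cT_n)=M_n/\pi_n$ and
$\pi_n\ge cn^{-3/2}$.
\end{proof}

\section{Variances}\label{Svar}

The norm \eqref{star} is chosen so that multiplication preserves the decay in
Lemma~\ref{LU}.

\begin{lemma}\label{Lconv}
If $A_0=0$ and $|B_n|\le b(n+1)^{-1/2}$ for all $n\ge0$, then
$|(AB)_n|\le Cb\|A\|_*(n+1)^{-1/2}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We have $(AB)_0=0$. For $n\ge1$, split $\sum_kA_kB_{n-k}$ at $k=n/2$ to obtain
\[
 |(AB)_n|\le b\Bigl(\frac2n\Bigr)^{1/2}\sum_k|A_k|
 +\frac{2b}n\Bigl(\sup_kk|A_k|\Bigr)\sum_{j\le n}j^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lvar}
If\/ $\|f\|<\infty$ and $\E f(\cT)=0$, then
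$\|F(\cT_n)\|_2\le C\sqrt n\,\|f\|$ for all $n$.
\end{lemma}

\begin{proof}
Fix $n$ and let $b:=\max_{k\le n}k^{-1/2}\|F(\cT_k)\|_2$, which is finite. Let
$A(z):=\sum_ka_kz^k/k$, so that $\|A\|_*=\|f\|$. By the Cauchy--Schwarz
inequality,
\[
 V_k\le2\pi_k\,a_k\,b\sqrt k\le CbA_k,\qquad k\le n.
\]
Now use \eqref{MQ}, recalling that $U$ has nonnegative coefficients. We apply
Lemma~\ref{Lconv} once to $UA$ and twice to $(WM)M$. By Lemmas \ref{LU} and
\ref{Lmean}, this gives, for $1\le m\le n$,
\[
 \pi_m\E F(\cT_m)^2=Q_m\le Cb\,(UA)_m+(WM^2)_m
 \le Cm^{-1/2}\bigl(b\|f\|+\|f\|^2\bigr).
\]
Divide by $m\pi_m\ge cm^{-1/2}$ and maximize over $m\le n$ with $\pi_m>0$. The
result is $b^2\le C(b\|f\|+\|f\|^2)$, and thus $b\le C\|f\|$.
\end{proof}

\section{Asymptotic normality}\label{Snormal}

Suppose in this section that $f(T)=0$ for $|T|>K$, where $K\ge1$; the mean
$\mu$ is arbitrary. Then $R(z,t)$ is a polynomial in $z$ of degree at most $K$
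without constant term. For real $s$ and $t$ we may therefore factor
\begin{equation}\label{factor}
 1-z\varphi(s)-e^{-\ii s}R(z,t)=\prod_{j=1}^K(1-\lambda_jz),
\end{equation}
where $\lambda_j=\lambda_j(s,t)\in\mathbb C$ and $\lambda_1$ has the largest
modulus.

\begin{lemma}\label{Lexact}
If $\pi_n>0$, then
\begin{equation}\label{exact}
 n\pi_n\E e^{tF(\cT_n)}
 =\frac h{2\pi}\int_{-\pi/h}^{\pi/h}e^{\ii s}\sum_{j=1}^K\lambda_j(s,t)^n\dd s .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Y}, we may apply \eqref{lag1} with $H(x)=z\Phi(x)+R(z,t)$. The
coefficient $[z^n]H(x)^m$ vanishes for $m>n$. It is a polynomial in $\Phi(x)$,
so its Taylor series in $x$ converges absolutely for $|x|=1$. Extracting
$[x^{m-1}]$ by integration over $x=e^{\ii s}$, we get
\[
 [z^n]Y=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\ii s}\,[z^n]
 \sum_{m\ge1}\frac1m\bigl(z\varphi(s)+e^{-\ii s}R(z,t)\bigr)^m\dd s .
\]
By \eqref{factor}, the sum over $m$ equals $-\sum_j\log(1-\lambda_jz)$, whose
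$n$th coefficient is $\frac1n\sum_j\lambda_j^n$.

It remains to see that the integrand has period $2\pi/h$. Only powers $z^k$
with $k\equiv1\pmod h$ occur in $R$. Hence adding $2\pi/h$ to $s$ in
\eqref{factor} has the same effect as replacing $z$ by $\omega z$, where
$\omega:=e^{-2\pi\ii/h}$. This multiplies the integrand by $\omega^{n-1}=1$.
\end{proof}

\begin{lemma}\label{Lfinite}
Let $f$ have finite support, and define $\gamma^2$ and $X_n$ as in \eqref{gam}
and \eqref{X}. Then
\begin{equation}\label{mgf}
 \E e^{\theta X_n}\to e^{\gamma^2\theta^2/2},\qquad\theta\in\mathbb R .
\end{equation}
Consequently, $\gamma^2\ge0$ and $X_n\dto N(0,\gamma^2)$, with convergence of
all moments.
\end{lemma}

\begin{proof}
The $\lambda_j$ are the roots of a monic polynomial of degree $K$ with
coefficients continuous in $(s,t)$, so as an unordered family they are
continuous in $(s,t)$. For $t=0$ they are $\varphi(s),0,\dots,0$. Hence, as
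$(s,t)\to(0,0)$, we have $\lambda_1=e^{\ell}$ with $\ell\to0$, and
$\lambda_j\to0$ for $j\ge2$.

We first expand $\ell$. Taking $z=e^{-\ell}$ in \eqref{factor} gives
\begin{equation}\label{root}
 e^{\ell}=\varphi(s)+e^{-\ii s}\E\Bigl(e^{-(|\cT|-1)\ell}
 \bigl(e^{tF(\cT)}-e^{t(F(\cT)-f(\cT))}\bigr)\Bigr).
\end{equation}
The expectation is a finite sum and is $O(|t|)$, so $\ell=O(s^2+|t|)$. Put
\[
 \kappa:=\E\bigl((|\cT|-1)f(\cT)\bigr),\qquad
 \rho:=\E\bigl(2f(\cT)F(\cT)-f(\cT)^2\bigr).
\]
Taylor expansion of \eqref{root}, using \eqref{phi}, now yields
\[
 e^{\ell}-1=\mu t-\tfrac12\sigma^2s^2-\ii\mu st-\kappa t\ell
 +\tfrac12\rho t^2+o(s^2+t^2).
\]
In particular, $\ell=\mu t+O(s^2+t^2)$. Up to errors $o(s^2+t^2)$, we may thus
replace $t\ell$ by $\mu t^2$ and $e^\ell-1$ by $\ell+\frac12\mu^2t^2$. Hence
\begin{equation}\label{ell}
 \ell-\mu t=-\tfrac12\sigma^2s^2-\ii\mu st+\tfrac12\beta t^2+o(s^2+t^2),
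\end{equation}
where $\beta:=\rho-2\kappa\mu-\mu^2$. Comparison with \eqref{gam} shows that
$\beta=\gamma^2+\mu^2/\sigma^2$.

Next, for all sufficiently small $|t|$,
\begin{equation}\label{dom}
 |\lambda_je^{-\mu t}|\le|\lambda_1e^{-\mu t}|\le e^{-cs^2+Ct^2},
 \qquad|s|\le\pi/h .
\end{equation}
Indeed, \eqref{ell} gives this for $|s|\le\delta$, with some $\delta>0$. On
the compact set $\delta\le|s|\le\pi/h$ it follows by continuity, since there
$|\lambda_1(s,0)|=|\varphi(s)|\le e^{-c\delta^2}$.

Finally, fix $\theta$ and put $t=\theta/\sqrt n$ and $s=x/\sqrt n$ in
\eqref{exact}. By \eqref{ell}, \eqref{dom} and dominated convergence, in which
the terms with $j\ge2$ tend to $0$,
\begin{align*}
 n^{3/2}\pi_n\E e^{\theta X_n}
 &=\frac h{2\pi}\int_{|x|\le\pi\sqrt n/h}e^{\ii x/\sqrt n}
   \sum_{j=1}^K\bigl(\lambda_je^{-\mu t}\bigr)^n\dd x\\
 &\to\frac h{2\pi}\int_{-\infty}^\infty
   e^{-\sigma^2x^2/2-\ii\mu\theta x+\beta\theta^2/2}\dd x
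 =\frac h{\sigma\sqrt{2\pi}}\,e^{\gamma^2\theta^2/2}.
\end{align*}
With \eqref{pin}, this proves \eqref{mgf}. Since
$\E e^{X_n}\E e^{-X_n}\ge1$, we have $\gamma^2\ge0$. Pointwise convergence of
moment generating functions on $\mathbb R$ implies convergence in distribution
\cite{Curtiss}, and the moments converge because $\E e^{|X_n|}$ is bounded.
\end{proof}

\begin{example}
For the number of leaves, $f(T)=\mathbf 1\{|T|=1\}$ and $K=1$, so
$\lambda_1=\varphi(s)+p_0e^{-\ii s}(e^t-1)$. Here $\mu=\rho=p_0$ and
$\kappa=0$, and we recover Kolchin's variance
$\gamma^2=p_0-p_0^2-p_0^2/\sigma^2$.
\end{example}

\section{Final proofs}\label{Sfinal}

\begin{proof}[Proof of Theorem \ref{T1}]
For $K\ge1$, write $f=f_K+g_K$, where
\[
 g_K(T):=f(T)\mathbf 1\{|T|>K\}-\eta_K\mathbf 1\{|T|=1\},
 \qquad
 \eta_K:=\frac{\E\bigl(f(\cT)\mathbf 1\{|\cT|>K\}\bigr)}{p_0}.
\]
Then $f_K$ has finite support, $\E g_K(\cT)=0$ and $\E f_K(\cT)=\mu$.
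Moreover, $\eta_K\to0$ as $K\to\infty$, since $\E|f(\cT)|<\infty$. Let
$X_{n,K}$ and $\gamma_K^2$ be defined as $X_n$ and $\gamma^2$, with $f_K$ in
place of $f$. Thus $\sqrt n\,(X_n-X_{n,K})$ is the additive functional of
$\cT_n$ with toll function $g_K$.

\smallskip
(i): Lemma~\ref{Lfinite} gives $\E X_{n,K}\to0$ for each $K$. Hence, by
Lemma~\ref{Lmean} applied to $g_K$,
\[
 \limsup_{n\to\infty}|\E X_n|\le C\Bigl(|\eta_K|+\sup_{k>K}|\mu_k|\Bigr).
\]
The right-hand side tends to $0$ as $K\to\infty$.

\smallskip
(ii): By \eqref{cond}, $\|f\|<\infty$ and $\|g_K\|\to0$. Lemma~\ref{Lvar}
applied to $g_K$ gives
\begin{equation}\label{eps}
 \varepsilon_K:=\sup_n\|X_n-X_{n,K}\|_2\le C\|g_K\|\to0,\qquad K\to\infty .
\end{equation}
Together with Lemma~\ref{Lfinite} for $f_1$, this also shows that
$L:=\sup_n\|X_n\|_2$ is finite.

We check that $\gamma_K^2\to\gamma^2$. For any toll function $g$ and random
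variables $Z_k$, the Cauchy--Schwarz inequality and $\pi_k\le Ck^{-3/2}$ give
\begin{equation}\label{CS}
 \sum_k\pi_k\sqrt k\,\E|g(\cT_k)Z_k|\le C\|g\|\sup_k\|Z_k\|_2 .
\end{equation}
The first expectation in \eqref{gam} is
$\sum_k\pi_k\sqrt k\,\E\bigl(f(\cT_k)X_k\bigr)$, so it converges absolutely by
\eqref{CS}. Since
\[
 f(\cT_k)X_k-f_K(\cT_k)X_{k,K}=g_K(\cT_k)X_k+f_K(\cT_k)(X_k-X_{k,K}),
\]
replacing $f$ by $f_K$ changes this expectation by at most
$C(\|g_K\|L+\|f_K\|\varepsilon_K)$, which tends to $0$. Also
$\|f(\cT)\|_2\le\|f\|<\infty$ and $\|g_K(\cT)\|_2\le\|g_K\|\to0$, so
$\Var f_K(\cT)\to\Var f(\cT)$. The mean $\mu$ is the same for $f_K$ and $f$.
Thus $\gamma^2$ is finite and $\gamma_K^2\to\gamma^2$.

Finally, by \eqref{eps}, for all $n$ and all real $\theta$,
\[
 \bigl|\sqrt{\Var X_n}-\sqrt{\Var X_{n,K}}\bigr|\le\varepsilon_K,
 \qquad
 \bigl|\E e^{\ii\theta X_n}-\E e^{\ii\theta X_{n,K}}\bigr|
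 \le|\theta|\varepsilon_K .
\]
Let $n\to\infty$, using Lemma~\ref{Lfinite}, and then $K\to\infty$. We obtain
$\Var X_n\to\gamma^2$ and $\E e^{\ii\theta X_n}\to e^{-\gamma^2\theta^2/2}$,
as required.
\end{proof}

\begin{remark}
The general variance bound \cite[Theorem 6.7]{Janson} follows too. If
$\|f\|<\infty$, then $|\mu|\le\|f\|$. Apply Lemma~\ref{Lvar} to
$f(T)-(\mu/p_0)\mathbf 1\{|T|=1\}$ and Lemma~\ref{Lfinite} to the number of
leaves. This gives $\|F(\cT_n)-n\mu\|_2\le C\sqrt n\,\|f\|$, with $C$
independent of $f$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aldous}
D. Aldous, Asymptotic fringe distributions for general families of random
trees. \emph{Ann. Appl. Probab.} \textbf{1} (1991), 228--266.

\bibitem{Bartlett}
M. S. Bartlett, The characteristic function of a conditional statistic.
\emph{J. London Math. Soc.} \textbf{13} (1938), 62--67.

\bibitem{BHJ}
G. Berzunza Ojeda, C. Holmgren and S. Janson, Fringe trees for random trees
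with given vertex degrees. arXiv:2312.04243.

\bibitem{Curtiss}
J. H. Curtiss, A note on the theory of moment generating functions.
\emph{Ann. Math. Statist.} \textbf{13} (1942), 430--433.

\bibitem{FJ}
J. A. Fill and S. Janson, The sum of powers of subtree sizes for conditioned
Galton--Watson trees. \emph{Electron. J. Probab.} \textbf{27} (2022).
arXiv:2104.02715.

\bibitem{FK}
J. A. Fill and N. Kapur, Limiting distributions for additive functionals on
Catalan trees. \emph{Theoret. Comput. Sci.} \textbf{326} (2004), 69--102.

\bibitem{Gessel}
I. M. Gessel, Lagrange inversion. \emph{J. Combin. Theory Ser. A}
\textbf{144} (2016), 212--249. arXiv:1609.05988.

\bibitem{Hwang}
H.-K. Hwang, On convergence rates in the central limit theorems for
combinatorial structures. \emph{European J. Combin.} \textbf{19} (1998),
329--343.

\bibitem{Janson}
S. Janson, Asymptotic normality of fringe subtrees and additive functionals in
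conditioned Galton--Watson trees. \emph{Random Structures Algorithms}
\textbf{48} (2016), 57--101. arXiv:1312.1211.

\bibitem{Kolchin}
V. F. Kolchin, \emph{Random Mappings}. Optimization Software, New York, 1986.

\bibitem{RR}
F. Rakotoniaina and D. Ralaivaosaona, Asymptotic normality for general subtree
counts in conditioned Galton--Watson trees. arXiv:2603.08076.

\bibitem{RSW}
D. Ralaivaosaona, M. \v{S}ileikis and S. Wagner, A central limit theorem for
almost local additive tree functionals. \emph{Algorithmica} \textbf{82}
(2020), 642--679. arXiv:1810.00467.

\bibitem{Wagner12}
S. Wagner, Additive tree functionals with small toll functions and subtrees of
random trees. \emph{AofA'12, DMTCS Proc.} \textbf{AQ} (2012), 67--80.

\bibitem{Wagner15}
S. Wagner, Central limit theorems for additive tree parameters with small toll
functions. \emph{Combin. Probab. Comput.} \textbf{24} (2015), 329--353.

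\end{thebibliography}

\end{document}
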